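\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\fifo}{\textsc{FIFO}}
\newcommand{\reserve}{\textsc{Reserve}}
\newcommand{\cwgp}{\textsc{C-Wgp}}
\newcommand{\fwgp}{\textsc{F-Wgp}}

\title{Short Proofs for Maximum Flow Time in Wireless Gathering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonifaci, Korteweg, Marchetti-Spaccamela and Stougie proved that the maximum flow time of gathering $m$ packets in a wireless network is hard to approximate, and that \fifo\ nevertheless matches the optimum when it runs at speed $5$. We give short, self-contained proofs of both theorems. The guarantee for \fifo\ follows from one invariant, checked round by round. The hardness, in its stronger form $m^{1-\varepsilon}$, follows from one count of rounds in a reduction from \textsc{Dominating Set}. We also observe that speed $4$ suffices if the algorithm may be changed.
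\end{abstract}

\section{Introduction}

Stations in a radio network often have to report to a base station that they can reach only through relays. Nearby transmissions disturb each other, so packets wait along the way. This paper revisits two basic theorems on how well the resulting delay can be controlled, with the aim of making their proofs as simple as possible.

\medskip
\textbf{The Wireless Gathering Problem.}
Packets appear over time at the nodes of a graph and must be moved to a sink, one edge per round. A node can receive a packet only if all nodes within distance $d_I$ of it, except the sender, are silent. In \cwgp\ the cost of a schedule is the time of the last arrival at the sink. In \fwgp\ it is the longest time that any packet spends in the network.

\medskip
\textbf{Related work.}
The model is due to Bermond et al.~\cite{BGKMP}. Bonifaci et al.~\cite{ORL} added release dates and obtained an on-line $4$-approximation for \cwgp. The same authors proved two main theorems about \fwgp\ in \cite{STACS}.

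The first is an inapproximability bound of $\Omega(m^{1/3})$ for $m$ packets. Its proof starts from the hardness of approximating induced matchings \cite{DMZ}, and hence from the PCP theorem, and follows the backlog with a potential function. The journal version \cite{TALG} improves the bound to $\Omega(m^{1-\varepsilon})$.

The second uses speed augmentation \cite{KP}: at a speed that depends on $d_I$ and is at most $5$, \fifo\ is as good as every unit-speed schedule. Its proof arranges the packets in a forest according to which packet last blocked which. Two lemmas from \cite{ORL} then bound completion times along a path of this forest, which settles \cwgp. A third lemma, proved by minimal counterexample, transfers the result to \fwgp.

\medskip
\textbf{Main results.}
In Section~\ref{sec:hard} we prove the $m^{1-\varepsilon}$ bound. The only outside fact we use is that \textsc{Dominating Set} is $\mathbf{NP}$-complete. Instead of following the backlog, we count the rounds that the whole instance needs.

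In Section~\ref{sec:fifo} we prove the theorem on \fifo, for both objectives and for the full range of speeds in \cite{STACS}. The proof is a single induction on time and uses no outside result. It needs no blocking forest and no reduction between the objectives. Section~\ref{sec:four} is a separate complement: it shows that speed $4$ is enough, which answers a question asked in \cite{STACS}.

Several ingredients are borrowed. The layered network of Section~\ref{sec:hard}, its release dates and its periodic schedule are adapted from \cite{STACS}. The exponent $1-\varepsilon$ belongs to \cite{TALG}, as does, to our recollection, the idea of starting from an exact rather than a gap problem. The link between domination and induced matchings is that of Ko and Shepherd \cite{KS}. Section~\ref{sec:alg} keeps the two geometric observations of \cite{BGKMP,ORL}: calls near the sink exclude each other, and senders at distance $d_I+2$ or more do not interfere. Adding the remaining distance of a packet to the current time is a common device in packet routing; see, for example, \cite{BFLSS}. Our comparisons of proofs refer to \cite{STACS}, since the full text of \cite{TALG} was not available to us.

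\section{Mathematical preliminaries}

An instance consists of a connected graph with distance function $d$, a sink $s$, an integer $d_I\ge1$, and packets $1,\dots,m$. Packet $j$ appears at its origin $o_j$ at its release date $r_j$, a nonnegative integer. We number the packets so that $r_1\le\dots\le r_m$, breaking ties arbitrarily. Packets that originate at $s$ need no scheduling, so we assume $\delta_j:=d(o_j,s)\ge1$.

Round $t=0,1,\dots$ lasts from time $t$ to time $t+1$. A \emph{call} $(u,v)$ takes one round and moves one released packet from $u$ to a neighbor $v$. Two calls $(u,v)$ and $(u',v')$ \emph{interfere} if $d(u',v)\le d_I$ or $d(u,v')\le d_I$, and are \emph{compatible} otherwise. A schedule brings every packet to $s$, where it stays, using pairwise compatible calls in each round. If packet $j$ reaches $s$ at time $C_j$, its \emph{flow time} is $C_j-r_j$. The objective of \cwgp\ is $\max_j C_j$, and that of \fwgp\ is $\max_j(C_j-r_j)$.

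At \emph{speed} $\sigma$, round $t$ lasts from time $t/\sigma$ to time $(t+1)/\sigma$, so packet $j$ is \emph{available} from round $\lceil\sigma r_j\rceil$ until it reaches $s$. An algorithm is \emph{$\sigma$-speed optimal} if its cost at speed $\sigma$ never exceeds the optimal cost at speed $1$. Finally, put
\[
\gamma:=d_I+2,\qquad \gamma_0:=\lfloor (d_I+1)/2\rfloor,\qquad
\rho:=\gamma/\gamma_0,\qquad \pi_j:=\min\{\delta_j,\gamma_0\}.
\]
Then $\rho=4$ if $d_I=2$, and $2<\rho\le3$ otherwise.

\section{Inapproximability}
\label{sec:hard}

A \emph{nonblocker} in a graph is a set of vertices each of which has a neighbor outside the set. Subsets of nonblockers are nonblockers. Since nonblockers are exactly the complements of dominating sets, it is $\mathbf{NP}$-complete to decide, given a graph and an integer $k$, whether there is a nonblocker of size $k$ \cite[Problem GT2]{GJ}.

\begin{theorem}
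\label{thm:hard}
Let $\varepsilon>0$. Unless $\mathbf{P}=\mathbf{NP}$, \fwgp\ has no polynomial-time $O(m^{1-\varepsilon})$-approximation, even if $d_I=1$ and all packets have the same origin.
\end{theorem}

\begin{proof}
Let $H$ be a graph with vertex set $U$ and edge set $E\ne\emptyset$, and let $2\le k\le|U|$. The network has node set $\{o\}\cup U\cup E\cup\{s\}$. Join $o$ to all of $U$, join each $e\in E$ to its two ends in $U$, and make $E\cup\{s\}$ a clique. Set $d_I=1$. Divide time into \emph{phases} of $k+1$ rounds, and release $k$ packets at $o$ at the start of each of the first $m/k$ phases. Here $m$ is a multiple of $k$, to be chosen below.

Suppose that $\{u_1,\dots,u_k\}$ is a nonblocker. Let $e_i$ be an edge from $u_i$ to a vertex outside it, so that $u_h\in e_i$ only if $h=i$. In the $i$th round of each phase, $1\le i\le k$, make the calls $(o,u_i)$ and $(e_{i+1},s)$, with indices modulo $k$. In its last round make all the calls $(u_i,e_i)$. Omit calls that have no packet to carry. Simultaneous calls are compatible, and each packet arrives in the phase after its release. The cost is at most $2k+1\le3k$.

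Suppose instead that there is no nonblocker of size $k$, and consider any schedule. Each packet needs a \emph{crossing}, a call from $U$ to $E$, and a \emph{delivery}, a call from $E$ to $s$. During a crossing $(u,e)$ the other end of $e$ is silent. So the senders of simultaneous crossings form a nonblocker, and a round contains at most $k-1$ crossings. Because of the clique, a delivery shares its round with no crossing and no other delivery. The last packet therefore arrives no earlier than time $m+m/(k-1)$. It was released before time $m+m/k$, so the cost exceeds
\[
\frac{m}{k-1}-\frac mk>\frac m{k^2}.
\]

Now let an algorithm have ratio $c\,m^{1-1/q}$, for fixed positive integers $c$ and $q$. Take $m=(3ck^3)^q$, which is polynomial in $|U|$. Then $3k\cdot c\,m^{1-1/q}=m/k^2$, so the algorithm returns a schedule of cost at most $m/k^2$ if and only if $H$ has a nonblocker of size $k$.
\end{proof}

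The bound of \cite{STACS} is the case $\varepsilon=2/3$.

\section{Approximation Algorithms}
\label{sec:alg}

We analyze two on-line algorithms with extra speed. For each we prove that
\begin{equation}
\label{eq:goal}
C_j\le\max_{k\le j}C^*_k\qquad\text{for every packet } j,
\end{equation}
where $C_j$ refers to the algorithm and $C^*_k$ to an arbitrary unit-speed schedule. This gives optimality for \cwgp. It gives optimality for \fwgp\ as well: subtract $r_j$ and use $r_k\le r_j$. (In \cite{STACS} a similar inequality is deduced from optimality for \cwgp.)

\subsection{A resource augmentation bound for FIFO}
\label{sec:fifo}

\begin{algo}[$\sigma$-\fifo\ \cite{STACS}]
Work at speed $\sigma$. In each round, scan the available packets by increasing index. Move each one step along a shortest path to $s$, unless this call would interfere with one already chosen for the round.
\end{algo}

The idea of the proof is to give each packet a deadline, with a gap of $\rho\pi_i$ rounds between the deadlines of packets $i-1$ and $i$. We show that at every moment each packet would meet its deadline if it never waited again.

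\begin{theorem}
\label{thm:fifo}
If $\sigma\ge1+\gamma/\gamma_0$, then $\sigma$-\fifo\ satisfies \eqref{eq:goal}. Hence it is $\sigma$-speed optimal for \cwgp\ and for \fwgp.
\end{theorem}

\begin{proof}
Fix $j$. Let $T:=\max_{k\le j}C^*_k$ and $W_i:=\pi_i+\dots+\pi_j$, with $W_{j+1}:=0$. For $i\le j$ we have
\begin{equation}
\label{eq:opt}
\delta_i\le T-r_i\qquad\text{and}\qquad W_i\le T-r_i.
\end{equation}
The first bound is clear. For the second, take the last $\pi_k$ calls of each packet $k=i,\dots,j$ in the unit-speed schedule. Their senders are within distance $\gamma_0$ of $s$, and their receivers within distance $\gamma_0-1$. As $2\gamma_0-1\le d_I$, these $W_i$ calls occupy different rounds, all between times $r_i$ and $T$.

In $\sigma$-\fifo, let $\ell_i(t)$ be the distance from packet $i$ to $s$ at the start of round $t$. We claim that each packet $i\le j$ satisfies
\begin{equation}
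\label{eq:inv}
t+\ell_i(t)+\rho W_{i+1}\le\sigma T
\end{equation}
from $t=\lceil\sigma r_i\rceil$ up to and including its arrival. We use induction on $t$, for all packets together.

\emph{Packet $i$ becomes available.} Here $t\le\sigma r_i+1\le\sigma r_i+\rho\pi_i$. By \eqref{eq:opt}, the left side of \eqref{eq:inv} is at most
\[
\sigma r_i+\delta_i+\rho W_i\le\sigma r_i+(1+\rho)(T-r_i)\le\sigma T.
\]

\emph{Packet $i$ moves in round $t$.} The left side of \eqref{eq:inv} does not change.

\emph{Packet $i$ waits in round $t$.} Then some available packet $h<i$ is within distance $d_I+1=\gamma-1$ of it. Since also $\ell_i(t)\le\delta_i$ and $\ell_h(t)\ge1$, we get $1+\ell_i(t)-\ell_h(t)\le\min\{\gamma,\delta_i\}\le\rho\pi_i$. As $W_i\le W_{h+1}$, packet $i$ inherits the inequality from packet $h$:
\[
(t+1)+\ell_i(t+1)+\rho W_{i+1}\le t+\ell_h(t)+\rho W_i\le t+\ell_h(t)+\rho W_{h+1}\le\sigma T.
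\]

This proves \eqref{eq:inv}. Taking $i=j$, packet $j$ arrives within the first $\sigma T$ rounds, that is, $C_j\le T$.
\end{proof}

\begin{corollary}
For both objectives, \fifo\ is $5$-speed optimal, and it is $4$-speed optimal if $d_I\ne2$.\qed
\end{corollary}

\subsection{Another algorithm for small interference radius}
\label{sec:four}

Theorem~\ref{thm:fifo} asks for a speed above $4$ only when $d_I=2$. For small $d_I$ we get a better bound by letting packets do all their waiting at their origins.

\begin{algo}[\reserve]
Work at speed $\gamma$. As the packets are released, in order of index, reserve for packet $j$ the least integer $C_j\ge r_j+\delta_j$ that is not yet reserved. Hold the packet until time $C_j-\delta_j/\gamma$, and then send it along a shortest path without stopping.
\end{algo}

\begin{theorem}
\reserve\ is feasible and satisfies \eqref{eq:goal}. Hence it is $(d_I+2)$-speed optimal for \cwgp\ and for \fwgp.
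\end{theorem}

\begin{proof}
No packet leaves before its release. If packet $j$ moves in round $t$, its sender is at distance $\gamma C_j-t$ from $s$. The $C_j$ are distinct integers, so simultaneous senders are at least $\gamma=d_I+2$ apart, and their calls are compatible.

Fix $j$, and let $b$ be the least integer such that all of $b,\dots,C_j$ are reserved by packets of index at most $j$. Each of these $C_j-b+1$ packets found $b-1$ free and did not take it, so each has $r_k+\delta_k\ge b$. At unit speed they arrive at distinct integer times, none before $b$. One of them therefore has $C^*_k\ge C_j$.
\end{proof}

Using \reserve\ for $d_I\le2$ and $4$-\fifo\ otherwise, we obtain the following.

\begin{corollary}
For every $d_I$ there is an on-line algorithm of speed at most $4$ that matches the unit-speed optimum for both objectives. For $d_I=1$, speed $3$ suffices.\qed
\end{corollary}

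\section{Conclusion}

Each of the two main theorems of \cite{STACS} has a short explanation. The problem is hard because a small shortfall in throughput, which is $\mathbf{NP}$-hard to detect, adds up over a long input. \fifo\ succeeds with extra speed because a packet waits only near a packet of higher priority, and that packet is on time for an earlier deadline.

Unlike \fifo, the algorithm \reserve\ needs a table shared by all origins. We do not know whether a rule using only local information is $4$-speed optimal when $d_I=2$.

\end{document}
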